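\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\operatorname{ch}}
\title{On the differentiability of the asymptotic mean length of the longest common subsequences in random words with arbitrary distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two independent random words of lengths $\lfloor nx\rfloor$ and $\lfloor ny\rfloor$ over a finite alphabet, each with i.i.d.\ letters of arbitrary distribution. The expected length of their longest common subsequences, divided by $n$, converges to a concave function $g(x,y)$. We prove that $g$ is continuously differentiable on the open quadrant as soon as two different letters can occur in both words. This establishes the hypothesis under which Amsalu, Houdr\'e and Matzinger described the alignment of long blocks. For identically distributed words of equal length, it implies that on average, and asymptotically, half of the letters used by an optimal alignment are used by all of them.
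\end{abstract}

\section{Introduction and preliminary results}

\subsection{Introduction}

We study how the expected length of the longest common subsequences of two random words depends on the lengths of the words. Throughout, $(X_k)_{k\in\Z}$ and $(Y_k)_{k\in\Z}$ are independent i.i.d.\ sequences in $\mathcal A_m=\{1,\dots,m\}$, with probability mass functions $p^X$ and $p^Y$. A letter $a$ is \emph{common} if $p^X_ap^Y_a>0$. For integers $x,y\ge0$, let $f(x,y)$ be the expected length of the longest common subsequences of $X_1\cdots X_x$ and $Y_1\cdots Y_y$. By superadditivity \cite{CS}, the limit
\[
g(x,y)=\lim_{n\to\infty}\frac{f(\lfloor nx\rfloor,\lfloor ny\rfloor)}{n},\qquad x,y\ge0,
\]
exists, and $g$ is concave and homogeneous of degree one. The value $\gamma^*=g(1,1)$ is the Chv\'atal--Sankoff constant. It is unknown even for uniform binary letters, and so is the rest of $g$ outside the range where one word essentially embeds into the other.

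Simulations suggest that $g$ is smooth \cite{AHM,Dix}. Its differentiability is the hypothesis of the following result of Amsalu, Houdr\'e and Matzinger \cite[Section 3]{AHM}.

\begin{thm}\label{ahm}
Let $p^X$ and $p^Y$ be uniform, $m\ge2$, and assume that $q\mapsto g(1-q,1+q)$ is differentiable at the largest point where it attains its maximum. Let $1/2<\xi<\zeta<1$. Take two words of length $2d$, and replace the $d^\zeta$ central letters of the first one by a constant block. Then, for some $c>0$, the following holds with probability at least $1-\exp(-cd^{2\xi-1})$.

(i) If $m\gamma^*>2$, removing the whole block shortens the longest common subsequences by less than $d^\xi$.

(ii) If $m\gamma^*<2$, removing $d^\xi$ letters of the block already shortens them.
\end{thm}

The hypothesis is not innocuous, since two closely related models do have corners. Deslandes and Houdr\'e \cite{DH} found the asymptotic mean and the limiting law when the common subsequence is made of a fixed number of constant blocks. For $p^X=p^Y$, the analogue of $g$ is then $(\max_ap^X_a)(x\wedge y)$, and the corner on the diagonal appears in their limiting law as a minimum of two Brownian functionals. Bukh and Cox \cite{BC} proved that if one of the words is periodic, the analogue of $g$ is piecewise linear, with a minimum of two Gaussian variables as the limiting law at the corners. It is natural to ask whether any corner survives when both words are random and the number of blocks is unrestricted.

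This is the differentiability problem for the limit shape of a last passage percolation model with the dependent weights $\mathbf 1_{X_i=Y_j}$. Bakhtin and Dow \cite{BD} obtained differentiability for directed polymers in continuous space. For planar lattice models with i.i.d.\ weights, it was obtained in 2026 by OpenAI \cite{OAI} for first passage percolation with Gamma weights, and by Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS} for last passage percolation under moment assumptions. These theorems do not cover common subsequences, where $n^2$ weights are determined by $2n$ letters and no weight can be changed alone. They are not used here.

We show in Theorem~\ref{main} that $g$ has no corner whenever there are at least two common letters. Some tools are borrowed. Changing the direction by a law-preserving transformation of the environment is the idea of \cite{BD}. Random insertions of letters were used for variance bounds in \cite{BM}. Our union bounds over increasing sequences follow \cite{Ham,Ale,HM}, and the covering argument in Lemma~\ref{cheap} is that of the maximal ergodic theorem.

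The remainder of this section collects estimates on alignments and the first consequences of a corner. Section~2 states and proves the main theorem, and Section~3 gives its applications.

\subsection{Probability}

A point $v=(v^X,v^Y)\in\Z^2$ has \emph{column} $v^X$, \emph{row} $v^Y$ and norm $|v|=|v^X|+|v^Y|$. Let $e^X=(1,0)$ and $e^Y=(0,1)$. The relations $u\le v$ and $u<v$ are required in both coordinates, and $(u,v]=\{w:u<w\le v\}$.

An \emph{alignment} $\sigma$ is a finite set of points $v_1<v_2<\cdots$, its \emph{matches}, with $X_{v_i^X}=Y_{v_i^Y}$ for all $i$. For $u\le v$, let $L(u,v)$ be the largest size of an alignment contained in $(u,v]$. Alignments of that size are \emph{optimal}. Changing, adding or removing one letter changes $L$ by at most one. Hence $f$ and $g$ are $1$-Lipschitz, and
\begin{equation}\label{unif}
0\le g(v)-f(v)=o(|v|),\qquad |v|\to\infty,\ v\ge0 .
\end{equation}

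A match \emph{straddles} $w$ if it is neither $\le w$ nor $>w$. The point $w$ is a \emph{cut} of $\sigma$ if no match of $\sigma$ straddles it. If $\sigma\subset(u,v]$, its cuts include a path from $u$ to $v$ with steps $e^X$, $e^Y$, $e^X+e^Y$. If $w$ is a cut, at most $|w-w'|$ matches straddle $w'$. For an alignment of two finite words, $\sigma[c]$ denotes the cut in column $c$ whose row is that of the last match in a column $\le c$, or $0$ if there is none.

\begin{lem}\label{chain}
Let $\ell\ge1$. For $v\in\Z^2$, let $E_v$ be an event of probability at most $q$ which depends only on the $X_x$ and $Y_y$ with $|x-v^X|\le\ell$ and $|y-v^Y|\le\ell$. Then
\[
\E\max_\sigma\#\{v\in\sigma:E_v\text{ occurs}\}\le21\,\ell n\sqrt q,
\]
where the maximum is over the sets $v_1<v_2<\cdots$ in $[1,n]^2$.
\end{lem}

\begin{proof}
Let $Z$ be the greatest length of a sequence in $[1,n]^2$ along which $E_v$ occurs and both coordinates increase by more than $2\ell$ at each step. The maximum is at most $(2\ell+1)Z$. The events along such a sequence are independent, so with $t=n\sqrt q$ we have $\Pb(Z\ge j)\le\binom nj^2q^j\le(t^j/j!)^2$. Therefore $\E Z\le\sum_{j\ge1}1\wedge(t^j/j!)\le7t$.
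\end{proof}

Call $v$ \emph{$(\varepsilon,D)$-regular} if, for all $w\le w'$,
\[
|L(w,w')-g(w'-w)|\le\varepsilon\max\big(D,\,|w-v|+|w'-v|\big).
\]

\begin{lem}\label{regular}
For every $\varepsilon>0$ there is a function $\psi_\varepsilon$, with $D\psi_\varepsilon(D)\to0$ as $D\to\infty$, such that for all integers $n,D\ge1$,
\[
\E\max_\sigma\#\{v\in\sigma:v\text{ is not $(\varepsilon,D)$-regular}\}\le\psi_\varepsilon(D)\,n,
\]
where the maximum is as in Lemma~\ref{chain}.
\end{lem}

\begin{proof}
If $v$ is not regular, then for some $\ell\ge D$ there are $w\le w'$ with $|w-v|+|w'-v|\le\ell$ and $|L(w,w')-g(w'-w)|>\varepsilon\ell$. By \eqref{unif} and the bounded differences inequality \cite{McD}, this event has probability at most $2(2\ell+1)^4e^{-\varepsilon^2\ell/2}$ for large $\ell$. Apply Lemma~\ref{chain} and sum over $\ell\ge D$.
\end{proof}

The next lemma, proved in the Appendix, is the only place where two common letters are needed. Given $c_0>0$, a word of length $M$ is \emph{repetitive} if it has an alignment with itself having at least $(1-c_0)M$ matches, none of them of the form $(x,x)$.

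\begin{lem}\label{repet}
Assume that there are at least two common letters. There is $c_0>0$ such that, for every $M$, the following event has probability at most $e^{-c_0M}$: for some $v\ge0$, an optimal alignment in $(0,v]$ spells a repetitive word of length $M$.
\end{lem}

\subsection{Asymptotic mean: consequences of a corner}\label{corner}

Suppose that $g$ is not differentiable at some point of $(0,\infty)^2$. By homogeneity, there is $s>0$ at which the left derivative $\beta_1$ of $g(1,\cdot)$ exceeds its right derivative $\beta_2$. Set
\[
\gamma=g(1,s),\qquad \alpha_i=\gamma-s\beta_i,\qquad
\alpha=\frac{\alpha_1+\alpha_2}2,\qquad \beta=\frac{\beta_1+\beta_2}2,\qquad \kappa=\frac{\beta_1-\beta_2}2 .
\]
Then $0\le\alpha_1<\alpha_2\le1$ and $\alpha_2=\alpha+s\kappa$. Moreover, $\alpha_2$ is the left derivative of $g(\cdot,s)$ at $1$. By concavity,
\begin{equation}\label{tent}
g(x,y)\le(\alpha_1x+\beta_1y)\wedge(\alpha_2x+\beta_2y)=\alpha x+\beta y-\kappa|y-sx| .
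\end{equation}
We use the reduced lengths
\[
R(u,v)=L(u,v)-\alpha(v^X-u^X)-\beta(v^Y-u^Y),
\]
and write $n'=\lfloor sn\rfloor$. The limit $n\to\infty$ is always taken first, with all other parameters fixed, and $o(\cdot)$ refers to it. The letter $C$ denotes constants depending only on $p^X$, $p^Y$ and $s$.

Let $\sigma$ be an alignment of a word $U=U_1\cdots U_t$ with $Y_1\cdots Y_{n'}$, and let $h\ge1$. For $h\le c\le t-h$, the \emph{window} at $c$ is the rectangle $Q_c=(\sigma[c-h],\sigma[c+h]]$, viewed also as a pair of pieces of the two words.
\begin{itemize}
\item The column $c$ is \emph{essential} if, after $U_c$ is deleted, these two pieces have no common subsequence of length $|\sigma\cap Q_c|$. An essential column carries a match of $\sigma$.
\item The pair $(c,a)$ is \emph{useful} if, after the letter $a$ is inserted between $U_c$ and $U_{c+1}$, they have a common subsequence of length $|\sigma\cap Q_c|+1$.
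\end{itemize}
Let $\mathrm{Ess}(\sigma)$ be the number of essential columns, and let $\mathrm{Use}(\sigma)=\sum_{c,a}p^X_a\mathbf 1_{(c,a)\text{ useful}}$.

\begin{lem}\label{prices}
Let $U$ be i.i.d.\ with law $p^X$ and independent of $Y$. For any random alignment $\sigma$ of $U$ with $Y_1\cdots Y_{n'}$,
\begin{align*}
\E\,\mathrm{Use}(\sigma)&\le\alpha_1t+2h\,(\alpha_1t+\beta_1n'-\E|\sigma|),\\
\E\,\mathrm{Ess}(\sigma)&\ge\alpha_2t-2h\,(\alpha_2t+\beta_2n'-\E|\sigma|)-2h .
\end{align*}
\end{lem}

\begin{proof}
Let $\mathcal C$ be a residue class modulo $2h$ in $[h,t-h]$. The windows at its elements are consecutive rectangles whose corners are cuts, so $\sigma$ can be modified in all of them at once. Inserting a fresh letter of law $p^X$ after each $c\in\mathcal C$ gives an i.i.d.\ word. By \eqref{unif} and \eqref{tent},
\[
\E|\sigma|+\E\sum_{c\in\mathcal C}\sum_ap^X_a\mathbf 1_{(c,a)\text{ useful}}\le f(t+|\mathcal C|,n')\le\alpha_1(t+|\mathcal C|)+\beta_1n'.
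\]
Deleting the letters $U_c$, $c\in\mathcal C$, gives in the same way
\[
\E|\sigma|-\E\#\{c\in\mathcal C\text{ essential}\}\le\alpha_2(t-|\mathcal C|)+\beta_2n'.
\]
Sum over the $2h$ classes.
\end{proof}

\section{The differentiability}

\subsection{Statement of the theorem}

\begin{thm}\label{main}
Let $p^X$ and $p^Y$ be distributions on a finite alphabet with at least two common letters. Then $g$ is continuously differentiable on $(0,\infty)^2$.
\end{thm}

The assumption cannot be weakened. If $a$ is the only common letter, then $g(x,y)=(p^X_ax)\wedge(p^Y_ay)$.

The proof goes as follows. By Lemma~\ref{prices}, at a corner a random deletion locally costs at least $\alpha_2$, while a random insertion locally brings at most $\alpha_1<\alpha_2$. But a random insertion undoes a random deletion. This is not yet a contradiction, since the optimal alignments before and after the deletions may be far apart, and the choice between them may depend on the deleted letters. We show that a corner rules out both possibilities for a suitable nearly optimal alignment of the shortened word.

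\subsection{Proof of Theorem~\ref{main}}

A differentiable concave function is continuously differentiable. So it suffices to derive a contradiction from the setting of Section~\ref{corner}, which is assumed until the end of Section~2.

Let $\pi=\{v_1<\dots<v_N\}$ be the lexicographically first optimal alignment of $X_1\cdots X_n$ and $Y_1\cdots Y_{n'}$. Then $\E N=\gamma n-o(n)$, and $L(v_i,v_j)=j-i$ for $i\le j$. The \emph{density} of a set of indices $I\subset\{1,\dots,N\}$ is $\limsup_n\E|I|/n$. Since $\sum_i|v_{i+l}-v_i|\le l(1+s)n$,
\begin{equation}\label{markov}
\{i:|v_{i+l}-v_i|>T\}\quad\text{has density at most }l(1+s)/T .
\end{equation}

The proof rests on three lemmas. The first says that moving away from $\pi$ has a linear cost, uniformly in the range over which one may re-optimize. Set $\kappa_0=\kappa(s\wedge1)/12$. An index $i$ is \emph{$(r,D)$-sharp} if $r<i\le N-r$ and, for every $w$ with $(w^X-v_i^X)(w^Y-v_i^Y)\le0$,
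\begin{align}
R(v_{i-r},w)&\le R(v_{i-r},v_i)-\kappa_0|w-v_i|+D&&\text{if }w\ge v_{i-r},\label{fwd}\\
R(w,v_{i+r})&\le R(v_i,v_{i+r})-\kappa_0|w-v_i|+D&&\text{if }w\le v_{i+r}.\label{bwd}
\end{align}

\begin{lem}\label{sharp}
For every $\delta>0$ there is $D$ such that, for all large $r$, the indices which are not $(r,D)$-sharp have density at most $\delta$.
\end{lem}

The second says that nearly optimal alignments often meet $\pi$. An \emph{$(r,k)$-detour at $i$} is an alignment $\sigma$ of the same two words with $|\sigma|\ge N-k$ which contains every $v_j$ with $|j-i|\ge r$. An index $i\ge\rho$ is \emph{$(r,k,\rho)$-loose} if some $(r,k)$-detour at $i$ contains none of $v_{i-\rho+1},\dots,v_i$.

\begin{lem}\label{loose}
For every $\delta>0$ there are $k_0$ and $C_\delta$ such that, for all integers $k\ge k_0$ and $r\ge\rho\ge1$, the $(r,k,\rho)$-loose indices have density at most $\delta+e^{C_\delta k}/\rho$.
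\end{lem}

The third says that the rough position of $\pi$ carries little information on a sparse set of letters. Let $n$ be a multiple of $b$, and divide the $n$ columns into consecutive \emph{groups} of $b$. In each group, \emph{mark} one column uniformly at random, independently of everything else. Deleting the marked letters from $X_1\cdots X_n$ leaves an i.i.d.\ word $\bar X$ of length $\bar n=n-n/b$. Given $\bar X$ and $Y$, the positions of the marks are independent and uniform in their groups, and the marked letters are independent of these positions and i.i.d.\ with law $p^X$.

Let $\bar c$ be the number of unmarked columns $\le c$, and let $\bar v=(\overline{v^X},v^Y)$. With $\tau$ uniform on $\{1,\dots,r\}$ and independent of the rest, the \emph{skeleton} of $\pi$ is
\[
\Gamma=(\bar v_\tau,\bar v_{\tau+r},\bar v_{\tau+2r},\dots).
\]

\begin{lem}\label{skeleton}
Let $\theta,\delta\in(0,1)$ and $r=\lfloor\theta b\log b\rfloor$. For all large $b$, and then all large multiples $n$ of $b$, there is a family $\mathcal G$ of non-decreasing sequences in $[0,\bar n]\times[0,n']$, depending only on $\bar X$ and $Y$, such that $|\mathcal G|\le e^{\delta n/b}$ and $\Pb(\Gamma\in\mathcal G)\ge1-\delta$.
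\end{lem}

These lemmas are proved in the next three subsections.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\delta\in(0,1)$, and let $C_\delta$ be as in Lemma~\ref{loose}. Choose $\theta\in(0,1)$ with $C_\delta(1+s)\theta/\delta\le1/4$. For large $b$, set
\[
r=\lfloor\theta b\log b\rfloor,\qquad k=\Big\lceil\frac{(1+s)r}{\delta b}\Big\rceil+2,\qquad \rho=\lfloor b^{1/2}\rfloor,\qquad h=\lfloor b^{3/4}\rfloor .
\]
Then $e^{C_\delta k}/\rho\to0$ as $b\to\infty$. Essential columns and useful pairs refer to this value of $h$.

For a non-decreasing sequence $G=(u_1,\dots,u_l)$ in $[0,\bar n]\times[0,n']$, let $\sigma(G)$ be the union of the lexicographically first optimal alignments of $\bar X$ and $Y$ in the rectangles $(0,u_1]$, $(u_1,u_2]$, \dots, $(u_l,(\bar n,n')]$. Let $\bar\pi=\sigma(\Gamma)$. We also view $\bar\pi$ as an alignment of $X$ and $Y$ avoiding the marked columns. A \emph{box} is a rectangle $(v_j,v_{j+r}]$ with $j\equiv\tau\pmod r$. In each box, $\bar\pi$ has at least $r$ matches minus the number of marked columns of the box. Likewise, $|\bar\pi|\ge N-n/b$.

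Call an index $i$ \emph{tied} if the following hold:
\begin{enumerate}
\item $v_{i-\rho},\dots,v_{i+\rho}$ lie in one box $(v_j,v_{j+r}]$, and $|v_{j+r}-v_j|\le(1+s)r/\delta$;
\item neither $i-1$ nor $i+\rho$ is $(r,k,\rho)$-loose;
\item $|v_{i+\rho}-v_{i-\rho}|\le h$, and the column $v_i^X$ is at distance more than $2h$ from both ends of its group.
\end{enumerate}
This property does not depend on the marks. At most $\delta n/r$ boxes violate the bound in 1. By Lemma~\ref{loose} and \eqref{markov}, the indices which are not tied thus have density at most
\[
\frac{2\rho}r+\delta+2\Big(\delta+\frac{e^{C_\delta k}}\rho\Big)+\frac{2\rho(1+s)}h+\frac{4h+2}b,
\]
which is at most $4\delta$ for large $b$.

\emph{Claim. If $i$ is tied, and $c=v_i^X$ is marked and essential for $\pi$, then $(\bar c,X_c)$ is useful for $\bar\pi$.}

Indeed, the box of $v_i$ has at most $k$ marked columns. Replacing $\pi$ by $\bar\pi$ in this box therefore gives an $(r,k)$-detour at $i-1$ and at $i+\rho$. By 2, $\pi$ and $\bar\pi$ share two matches $v_l$ and $v_{l'}$ with $i-\rho\le l<i<l'\le i+\rho$. By 3, these matches lie in the window of $\pi$ at $c$ and in the window of $\bar\pi$ at $\bar c$, and $c$ is the only marked column between them. The part of $\bar\pi$ in $(v_l,v_{l'}]$ avoids $c$. As $c$ is essential, this part has fewer than $l'-l$ matches. Once $X_c$ is inserted, it can be replaced by $v_{l+1},\dots,v_{l'}$. This proves the claim.

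Let $Z(G)$ be the number of marked columns $c$, at distance more than $2h$ from the ends of their group, for which $(\bar c,X_c)$ is useful for $\sigma(G)$. Each column is marked with probability $1/b$, independently of $X$, $Y$ and $\tau$. The claim and Lemma~\ref{prices} give
\begin{equation}\label{lower}
b\,\E Z(\Gamma)\ge\E\,\mathrm{Ess}(\pi)-4\delta n-o(n)\ge(\alpha_2-4\delta)n-o(n).
\end{equation}

On the other hand, condition on $\bar X$ and $Y$. For a fixed $G$, the alignment $\sigma(G)$ is then fixed. So $Z(G)$ is a sum of $n/b$ independent Bernoulli variables, with mean at most $\mathrm{Use}(\sigma(G))/b$. By Hoeffding's inequality, it exceeds its mean by $\delta n/b$ with probability at most $e^{-2\delta^2n/b}$. Apply Lemma~\ref{skeleton} with $\delta^2$ in place of $\delta$, and take a union bound over $\mathcal G$. Since $Z\le n/b$, we obtain
\[
b\,\E Z(\Gamma)\le\E\,\mathrm{Use}(\bar\pi)+(\delta+\delta^2)n+o(n).
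\]
As $\E|\bar\pi|\ge\gamma n-n/b-o(n)$, Lemma~\ref{prices} gives $\E\,\mathrm{Use}(\bar\pi)\le(\alpha_1+2h/b)n+o(n)$. Comparing with \eqref{lower},
\[
\alpha_2-\alpha_1\le6\delta+2h/b .
\]
Letting $b\to\infty$ and then $\delta\to0$ contradicts $\alpha_1<\alpha_2$.
\end{proof}

\subsection{Proof of Lemma~\ref{sharp}}

\subsubsection{Deleting a piece of fixed length}

We first show that, along a nearly optimal alignment, a piece of the first word can usually be deleted at a cost close to $\alpha_2$ per letter. Given $\delta>0$ and integers $h_0>\ell_0\ge1$, a column $c$ is \emph{fine} for $\sigma$ if $c\ge h_0$ and, with $u=\sigma[c-h_0]$ and $v=\sigma[c]$,
\[
L(u,v-\ell_0e^X)\ge|\sigma\cap(u,v]|-(\alpha_2+\delta)\ell_0 .
\]

\begin{lem}\label{fine}
For every $\delta>0$ there are $h_0>\ell_0\ge2/\delta$ and $d>0$ such that the following holds for large $n$. If $t\le n$ and $\sigma$ is a random alignment of $X_1\cdots X_t$ and $Y_1\cdots Y_{n'}$ with $\E|\sigma|\ge(\gamma-d)n$, then the expected number of columns $c\in[1,t]$ which are not fine is at most $\delta n$.
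\end{lem}

\begin{proof}
The left derivative of $g(\cdot,s)$ is non-increasing and left-continuous. By homogeneity, there is thus $\eta>0$ such that
\begin{equation}\label{slope}
g(x,y)-g(x',y)\le(\alpha_2+\delta/2)(x-x')\qquad\text{if }x>x'>0\text{ and }y\le(s+2\eta)x'.
\end{equation}
Fix an integer $\lambda\ge2$ with $(s+\eta)\lambda\le(s+2\eta)(\lambda-1)$, and put $h_0=\lambda\ell_0$. We will take $\varepsilon$ and $d$ small, and then $\ell_0$ large. Regular means $(\varepsilon,h_0)$-regular.

Let $c\ge h_0$, and call $c$ \emph{steep} if $y:=v^Y-u^Y>(s+\eta)h_0$. If $(u,v]$ contains no match, then $c$ is fine. If it contains a regular match and $c$ is not steep, then
\[
L(u,v)-L(u,v-\ell_0e^X)\le g(h_0,y)-g(h_0-\ell_0,y)+2\varepsilon(2+s+\eta)h_0 .
\]
By \eqref{slope}, $c$ is again fine, provided $\varepsilon$ is small. Each irregular match lies in at most $h_0$ of the rectangles $(u,v]$. By Lemma~\ref{regular}, the irregular matches therefore account for at most $\delta n/4$ columns on average when $\ell_0$ is large.

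It remains to count the steep columns. The cuts $\sigma[c]$, with $c$ in one residue class modulo $h_0$, together with $0$ and $(t,n')$, delimit at most $n/h_0+3$ consecutive rectangles. Let $(x_j,y_j)$ be their sides. The $j$-th one contains at most $g(x_j,y_j)+\varepsilon(h_0+x_j+y_j)$ matches, unless all its matches are irregular. Summing and using \eqref{tent},
\[
\E|\sigma|\le\gamma n-\kappa\,\E\sum_j|y_j-sx_j|+C\big(\varepsilon+\psi_\varepsilon(h_0)\big)n .
\]
Each steep column of the class contributes at least $\eta h_0$ to the sum. Adding up the $h_0$ classes, the expected number of steep columns is at most $(d+C\varepsilon+C\psi_\varepsilon(h_0))n/(\kappa\eta)$. This can be made smaller than $\delta n/2$.
\end{proof}

\subsubsection{Cheap matches are rare}

Put $\alpha'=\alpha+s\kappa/2$, so that $\alpha_2-\alpha'=s\kappa/2$. Given $r$ and $D$, a match $u_i$, $i>r$, of an alignment $\sigma=\{u_1<u_2<\cdots\}$ is \emph{cheap} if
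\begin{equation}\label{defcheap}
L(u_{i-r},u_i-\ell e^X)\ge r-\alpha'\ell\qquad\text{for some integer }\ell\in[D,\,u_i^X-u_{i-r}^X].
\end{equation}
In that case, the $\ell$ letters of the first word ending at column $u_i^X$ can be deleted at a cost of only $\alpha'\ell$. We may always take $\ell\le\ell_1:=D+\lceil r/\alpha\rceil$, since $r-\alpha'\ell_1\le0$. Let $\ch(\sigma)$ be the number of cheap matches.

\begin{lem}\label{cheap}
For every $\delta_0>0$ there is $D$ such that, for all large $r$,
\[
\limsup_{n\to\infty}\frac1n\,\E\max_\sigma\ch(\sigma)\le\delta_0,
\]
where the maximum is over the optimal alignments of $X_1\cdots X_n$ and $Y_1\cdots Y_{n'}$.
\end{lem}

\begin{proof}
Let $\delta\in(0,1/2)$, take $h_0,\ell_0,d$ from Lemma~\ref{fine}, and fix an integer $D\ge4(2+3\ell_0)/(s\kappa)$. Let $r\ge h_0$ be large.

\emph{Step 1: a model with a bonus.} For a word $U$, set
\[
W(U)=\max_\sigma\Big(|\sigma|+\frac{\ch(\sigma)}r\Big),
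\]
the maximum being over the alignments of $U$ with $Y_1\cdots Y_{n'}$. Let $\sigma_U$ be a maximizer, chosen by a fixed rule. For $t\le n$, let
\[
\phi(t)=\E W(X_1\cdots X_t),\qquad \Delta(t)=\phi(t)-f(t,n')\in[0,n/r].
\]
The expectation in the lemma is at most $r\Delta(n)$. Moreover, for $U=X_1\cdots X_t$,
\begin{equation}\label{bonus}
\E\ch(\sigma_U)\ge r\Delta(t),\qquad \E|\sigma_U|\ge f(t,n')-n/r .
\end{equation}
Let $A=\delta^{-1/2}$, and consider lengths in $[n-An/r,n]$. We take $r$ so large that $A/r\le\delta$ and $(A+1)/r<d$. By \eqref{bonus}, Lemma~\ref{fine} then applies to $\sigma_U$ for all these lengths.

Suppose that we delete letters in an interval of columns carrying at most $r$ matches of $\sigma$, and replace these matches by other ones in the same interval. Only these matches and the next $r$ can stop being cheap. So the bonus $\ch(\sigma)/r$ decreases by at most $2$.

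\emph{Step 2: a covering argument.} Fix integers $t_0\in[n-An/r,n]$ and $j\in[0,t_0)$. Let $X'$ be an independent copy of $X$, and for $t_0\le t\le n$ put
\[
U(t)=X_1\cdots X_{t-j}\,X'_1\cdots X'_j,\qquad F(t)=W(U(t)).
\]
Deleting from $U(t)$ the $\ell$ letters ending at column $t-j$ gives $U(t-\ell)$. Call $t$ \emph{cheap} if that column carries a cheap match of $\sigma_{U(t)}$, and \emph{fine} if it is fine for $\sigma_{U(t)}$. By the last paragraph of Step 1, as long as the arguments stay in $[t_0,n]$,
\begin{align*}
F(t)-F(t-1)&\le3&&\text{always},\\
F(t)-F(t-\ell_0)&\le(\alpha_2+2\delta)\ell_0&&\text{if $t$ is fine},\\
F(t)-F(t-\ell)&\le\alpha'\ell+2&&\text{for some }\ell\in[D,\ell_1],\text{ if $t$ is cheap}.
\end{align*}

Walk down from $n$ to $t_0$ as follows, while $t>t_0+\ell_1$.
\begin{itemize}
\item If $t$ is cheap, make the corresponding \emph{cheap jump} to $t-\ell$.
\item If $t$ is fine and none of $t,t-1,\dots,t-\ell_0+1$ is cheap, go to $t-\ell_0$.
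\item Otherwise, go to $t-1$.
\end{itemize}
Finish with unit steps. Let $S$ be the total length of the cheap jumps, so that there are at most $S/D$ of them. A cheap position can only be skipped by a cheap jump. Hence $S$ is at least the number of cheap $t\in(t_0,n]$, minus $\ell_1$. A unit step made from a fine position is followed by unit steps until the next cheap jump, fewer than $\ell_0$ positions lower, or until the final stage. So there are at most $\ell_0S/D+\ell_0+\ell_1$ such steps. Summing along the walk,
\begin{align*}
F(n)-F(t_0)&\le(\alpha_2+2\delta)(n-t_0-S)+\alpha'S+(2+3\ell_0)\frac SD+3\,\#\{t\text{ not fine}\}+C\ell_1\\
&\le(\alpha_2+2\delta)(n-t_0)-\frac{s\kappa}4\,\#\{t\text{ cheap}\}+3\,\#\{t\text{ not fine}\}+C\ell_1,
\end{align*}
where $t$ ranges over $(t_0,n]$.

\emph{Step 3: averaging.} Each $U(t)$ is an i.i.d.\ word of length $t$, so $\E F(t)=\phi(t)$. As $j$ runs through $[0,t_0)$, the column $t-j$ runs through all the columns of $U(t)$ but at most $\delta n$. By \eqref{bonus}, the average over $j$ of $\Pb(t\text{ cheap})$ is therefore at least $r\Delta(t)/n-\delta$. By Lemma~\ref{fine}, the average of $\Pb(t\text{ not fine})$ is at most $2\delta$. Thus
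\[
\phi(n)-\phi(t_0)\le(\alpha_2+C\delta)(n-t_0)-\frac{s\kappa r}{4n}\sum_{t_0<t\le n}\Delta(t)+C\ell_1 .
\]
By \eqref{unif} and \eqref{tent}, $f(n,n')-f(t_0,n')\ge\alpha_2(n-t_0)-o(n)$. Subtracting, we get, uniformly in $t_0\in[n-An/r,n]$,
\begin{equation}\label{diffineq}
\Delta(n)-\Delta(t_0)+\frac{s\kappa r}{4n}\sum_{t_0<t\le n}\Delta(t)\le C\sqrt\delta\,\frac nr+o(n).
\end{equation}
Dropping the sum shows that $\Delta(t)\ge\Delta(n)-C\sqrt\delta\,n/r-o(n)$ on the whole interval. Insert this into \eqref{diffineq} with the smallest possible $t_0$, and use $\Delta(t_0)\le n/r$. This gives
\[
\frac{s\kappa A}4\Big(\Delta(n)-C\sqrt\delta\,\frac nr\Big)\le C\,\frac nr+o(n).
\]
Hence $\limsup_nr\Delta(n)/n\le C\sqrt\delta$, and it remains to take $\delta$ small.
\end{proof}

\subsubsection{End of the proof}

The two proofs above only need $n'=sn+O(1)$, so the roles of the words can be exchanged. Lemma~\ref{cheap} thus also holds with $e^Y$ and $\beta+\kappa/2$ in place of $e^X$ and $\alpha'$. Together with Lemma~\ref{regular}, this gives an integer $D_1$ such that, for all large $r$ and outside a set of indices of density $\delta/2$, the match $v=v_i$ is $(\kappa_0,D_1)$-regular and is cheap in neither sense, with $D=D_1$ in \eqref{defcheap}.

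Fix such an index $i>r$ and let $u=v_{i-r}$. Since $L(u,v)=r$,
\begin{equation}\label{axes}
R(u,v-\ell e^X)\le R(u,v)-\frac{s\kappa}2\ell+D_1,\qquad R(u,v-\ell e^Y)\le R(u,v)-\frac{\kappa}2\ell+D_1,
\end{equation}
for all $\ell\ge0$ for which these points are $\ge u$. For $\ell<D_1$, this is just the monotonicity of $L$.

Let $w\ge u$ with $w^X\le v^X$ and $z:=w^Y-v^Y\ge0$. An optimal alignment in $(u,w]$ has a cut $w'=v-\ell e^X$ with $u\le w'\le w$. Then $R(u,w)=R(u,w')+R(w',w)$ and $|w-v|\le\ell+z$. The first coordinate of $w-w'$ lies in $[0,\ell]$. By regularity and \eqref{tent},
\[
R(w',w)\le-\frac\kappa4(z-s\ell)+\kappa_0(D_1+2\ell+z).
\]
Adding \eqref{axes},
\[
R(u,w)-R(u,v)\le-\frac{s\kappa}4\ell-\frac\kappa4z+\kappa_0(2\ell+z)+2D_1\le-\kappa_0|w-v|+2D_1 .
\]
If instead $w^Y\le v^Y$ and $z:=w^X-v^X\ge0$, take a cut $w'=v-\ell e^Y$. Now $R(w',w)\le-\frac\kappa4(sz-\ell)+\kappa_0(D_1+2\ell+z)$, and the same conclusion follows. This proves \eqref{fwd} with $D=2D_1$.

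Finally, reversing both words preserves their law and maps optimal alignments to optimal alignments. Outside another set of density $\delta/2$, we thus obtain \eqref{bwd} with every point shifted by $-(1,1)$. Such a shift changes $L$ by at most $2$. Lemma~\ref{sharp} follows, with $D=2D_1+4$.\qed

\subsection{Proof of Lemma~\ref{loose}}

\subsubsection{Preliminaries}

Let $C_0=2/\kappa_0$. We first note that
\begin{equation}\label{narrow}
\text{if $i$ is $(r,D)$-sharp and $k\ge D$, at most $C_0k$ matches of an $(r,k)$-detour at $i$ straddle $v_i$.}
\end{equation}
Indeed, the detour has at least $2r-k$ matches in $(v_{i-r},v_{i+r}]$, and it has a cut $w$ in the column of $v_i$ with $v_{i-r}\le w\le v_{i+r}$. Adding \eqref{fwd} and \eqref{bwd} gives
\[
2r-k\le L(v_{i-r},w)+L(w,v_{i+r})\le2r-2\kappa_0|w-v_i|+2D,
\]
so $|w-v_i|\le C_0k$.

Take $D$ from Lemma~\ref{sharp} applied with $\delta/4$. For $k\ge D$, and with $c_0$ from Lemma~\ref{repet}, set
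\[
k_1=\lceil(1+C_0)k\rceil,\qquad M=\lceil(2C_0+1)k_1/c_0\rceil,\qquad T=\lceil4(1+s)M/\delta\rceil .
\]
We may assume that $\rho\ge M$ and that $r$ is as large as Lemma~\ref{sharp} requires. Otherwise $e^{C_\delta k}/\rho\ge1$ for a suitable $C_\delta$, and there is nothing to prove.

Call $i$ \emph{nice} if $i$ and $i+M$ are $(3r,D)$-sharp, $|v_{i+M}-v_i|\le T$, and the word spelled by $v_{i+1},\dots,v_{i+M}$ is not repetitive. Let $E_v$ be the event that an optimal alignment in some $(v,v']$, with $|v'-v|\le T$, spells a repetitive word of length $M$. Apply Lemmas~\ref{chain} and~\ref{repet} to these events, and use Lemma~\ref{sharp} and \eqref{markov}. The indices which are not nice have density at most
\[
\delta/2+\delta/4+CTe^{-c_0M/2},
\]
which is at most $\delta$ once $k\ge k_0$.

\subsubsection{Removing the unmatched letters}

Consider any two words and their lexicographically first optimal alignment $v_1<\dots<v_N$. Call $i\in[\rho,N-M]$ \emph{critical} if
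\begin{enumerate}
\item[(a)] some $(r,k_1)$-detour at $i$ contains none of $v_{i-\rho+1},\dots,v_i$;
\item[(b)] every $(2r,k_1)$-detour at $i$ contains one of $v_{i+1},\dots,v_{i+M}$.
\end{enumerate}
If $M\le j-i\le\rho$, then (a) at $j$ contradicts (b) at $i$. So there are at most $M$ critical indices among any $\rho$ consecutive ones, and at most $M(N/\rho+1)$ in all.

Now let $i$ be loose and nice. Delete, from both words, all the letters between $v_i$ and $v_{i+M}$ which $\pi$ does not use. The alignments of the new words are those of the old words which avoid the deleted letters. In particular, $\pi$ remains the lexicographically first optimal one. We claim that $i$ is critical for the new words.

To prove (a), let $\sigma$ be an $(r,k)$-detour witnessing that $i$ is loose. Keep its matches which are $\le v_i$, and append $v_{i+1},\dots,v_N$. By the optimality of $\pi$, at most $N-i$ matches of $\sigma$ are $>v_i$. By \eqref{narrow}, at most $C_0k$ straddle $v_i$. So the result is an $(r,k_1)$-detour. It avoids the deleted letters and contains none of $v_{i-\rho+1},\dots,v_i$.

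To prove (b), let $\sigma$ be a $(2r,k_1)$-detour at $i$ for the new words, containing none of $v_{i+1},\dots,v_{i+M}$. For the old words, it is a $(3r,k_1)$-detour at $i$ and at $i+M$. By \eqref{narrow}, at most $2C_0k_1$ of its matches straddle $v_i$ or $v_{i+M}$. At most $i$ matches are $\le v_i$, and at most $N-i-M$ are $>v_{i+M}$. The other ones lie in $(v_i,v_{i+M}]$. They align the word spelled by $v_{i+1},\dots,v_{i+M}$ with itself, off the diagonal, so there are fewer than $(1-c_0)M$ of them. Therefore $|\sigma|<N-c_0M+2C_0k_1\le N-k_1$, a contradiction.

\subsubsection{End of the proof}

The \emph{pattern} of $i$ consists of the two side lengths of $(v_i,v_{i+M}]$ and of the relative positions of the letters which $\pi$ uses there. Nice indices have at most $4^{T+1}$ patterns, and a pattern determines the lengths of the new words.

Fix $i$ and a pattern. The old words can be recovered from the new words and the deleted letters, because the $i$-th match of the first optimal alignment of the new words locates the deletions. The probability of the old pair is that of the new pair multiplied by the probabilities of the deleted letters. Summing over these letters, the probability that $i$ is loose and nice with the given pattern is at most the probability that $i$ is critical for two independent random words of the new lengths.

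Now sum over $i$, and then over the patterns. The expected number of loose and nice indices is at most $4^{T+1}M(n/\rho+1)$. Since $4^{T+1}M\le e^{C_\delta k}$ for a suitable $C_\delta$, the lemma is proved.\qed

\subsection{Proof of Lemma~\ref{skeleton}}

\subsubsection{Predicting the next point}

Let $\eta=\theta\delta/3$, and take $D$ from Lemma~\ref{sharp} applied with $\eta\delta/4$. Let $\bar L$ and $\bar R$ be defined as $L$ and $R$, with $\bar X$ in place of $X$. Put $K=r\log b/(b-1)+2$, so that $K\le C\log^2b$. An interval of columns with at most $r\log b$ unmarked columns has at most $K$ marked ones. For a rectangle $(u,w]$ over such an interval,
\begin{equation}\label{proj}
0\le L(u,w)-\bar L(\bar u,\bar w)\le K,\qquad |R(u,w)-\bar R(\bar u,\bar w)|\le K .
\end{equation}

All points below lie in $[0,\bar n]\times[0,n']$. For such a point $z_0$, let $\mathcal S(z_0)$ be the set of $z\ge z_0$ such that $|z-z_0|\le r\log b$, $r-K\le\bar L(z_0,z)\le r$, and
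\begin{equation}\label{pred}
\bar R(z_0,z')\le\bar R(z_0,z)-\kappa_0|z'-z|+D+2K
\end{equation}
for every $z'\ge z_0$ with $z'^X-z_0^X\le r\log b$ and $(z'^X-z^X)(z'^Y-z^Y)\le0$. This set depends only on $\bar X$ and $Y$.

If $i$ is $(r,D)$-sharp and $|v_i-v_{i-r}|\le r\log b$, then $\bar v_i\in\mathcal S(\bar v_{i-r})$. Indeed, each $z'$ as above can be written as $\bar w$, where $w\ge v_{i-r}$ and the coordinates of $w-v_i$ have the same signs as those of $z'-\bar v_i$. Then $|w-v_i|\ge|z'-\bar v_i|$, and \eqref{pred} follows from \eqref{fwd} and \eqref{proj}.

We now bound the diameter of $\mathcal S(z_0)$. Let $z_1,z_2$ belong to it. If $(z_1^X-z_2^X)(z_1^Y-z_2^Y)\le0$, adding the two inequalities \eqref{pred} gives $\kappa_0|z_1-z_2|\le D+2K$. Otherwise, say $z_1<z_2$, and let $z'$ be $(z_1^X,z_2^Y)$ or $(z_2^X,z_1^Y)$. Then $\bar L(z_0,z')\ge r-K\ge\bar L(z_0,z_2)-K$, and so $\bar R(z_0,z')\ge\bar R(z_0,z_2)-K$. By \eqref{pred} at $z_2$, $\kappa_0|z'-z_2|\le D+3K$. In all cases $|z_1-z_2|\le2(D+3K)/\kappa_0$. Hence, for large $b$,
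\[
|\mathcal S(z_0)|\le(\log b)^5 .
\]

\subsubsection{End of the proof}

A step from $z$ to $z'$ in a sequence is \emph{bad} if $z'\notin\mathcal S(z)$. Let $\mathcal G$ be the family of non-decreasing sequences with at most $n/r$ steps, of which at most $J=\lceil\eta n/r\rceil$ are bad. Each index $i>r$ ends a step of $\Gamma$ with probability $1/r$. By Lemma~\ref{sharp} and \eqref{markov}, for large $b$ and $n$, the expected number of bad steps of $\Gamma$ is at most $\eta\delta n/(2r)$. Markov's inequality gives $\Pb(\Gamma\in\mathcal G)\ge1-\delta$.

An element of $\mathcal G$ is specified by its length, its first point, the set of its bad steps, their increments, and an element of $\mathcal S$ for each other step. There are at most $\binom{n+J}J\binom{n'+J}J\le(Cr/\eta)^{2J}$ choices for the increments. So
\[
\log|\mathcal G|\le\frac nr\Big(1+5\log\log b+2\eta\log\frac{Cr}\eta\Big)+o(n).
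\]
As $b\to\infty$, the first term is equivalent to $(2\eta/\theta)\,n/b=2\delta n/(3b)$. This proves the lemma, and with it Theorem~\ref{main}.\qed

\section{Consequences and comparison with previous results}

\subsection{Increments of the mean and indispensable letters}

A letter of the first word is \emph{indispensable} if every optimal alignment uses it. Let $I(x,y)$ be the number of such letters for $X_1\cdots X_x$ and $Y_1\cdots Y_y$, and let $LC_n=L(0,(n,n))$.

\begin{cor}
Assume that there are at least two common letters. If $(x_n,y_n)/n\to(x,y)\in(0,\infty)^2$, then
\[
f(x_n,y_n)-f(x_n-1,y_n)\longrightarrow\partial_1g(x,y),\qquad \frac{\E I(x_n,y_n)}n\longrightarrow x\,\partial_1g(x,y),
\]
and likewise for the second word. In particular, $\E LC_{n+1}-\E LC_n\to\gamma^*$. If moreover $p^X=p^Y$, then
\[
\frac{\E I(n,n)}{\E LC_n}\longrightarrow\frac12 .
\]
\end{cor}

\begin{proof}
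We use the classical crossing inequality (see, e.g., \cite{Tis}). Take optimal alignments in $(0,(t+1,y_n)]$ and in $((1,0),(t,y_n)]$. Their paths of cuts have a point in common. Exchanging their ends at this point gives
\[
L(0,(t+1,y_n))+L((1,0),(t,y_n))\le L(0,(t,y_n))+L((1,0),(t+1,y_n)).
\]
Taking expectations, $f(\cdot,y_n)$ is concave. Its increment at $x_n$ thus lies between its difference quotients over $[x_n,x_n+\lfloor\varepsilon n\rfloor]$ and $[x_n-\lfloor\varepsilon n\rfloor,x_n]$. Letting $n\to\infty$ and then $\varepsilon\to0$, Theorem~\ref{main} gives the first limit.

A letter is indispensable exactly when its deletion decreases $L$ by one, and deleting a given letter leaves an i.i.d.\ word. So $\E I(x_n,y_n)=x_n(f(x_n,y_n)-f(x_n-1,y_n))$. Finally, $\partial_1g(1,1)+\partial_2g(1,1)=\gamma^*$ by homogeneity, and the two terms are equal when $p^X=p^Y$.
\end{proof}

\subsection{Long blocks}

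For uniform letters, Theorem~\ref{main} shows that $q\mapsto g(1-q,1+q)$ is differentiable on all of $(-1,1)$. This is more than Condition~2 of \cite{AHM}, under which the main results of that paper are proved.

\begin{cor}
The conclusions of Theorem~\ref{ahm} hold without the differentiability assumption.
\end{cor}

\subsection{Fixed numbers of blocks and periodic words}

When $p^X=p^Y$, the corner found in \cite{DH} on the diagonal is present for every fixed number of blocks. Theorem~\ref{main} shows that it disappears once the restriction on the blocks is lifted, and that no other corner appears. In the block model, the optimal subsequences consist of long constant pieces, which are repetitive, so Lemma~\ref{repet} has no analogue there. In the periodic model of \cite{BC}, deleting letters of the periodic word does not preserve its law, whereas the proofs of Lemmas~\ref{sharp} and~\ref{loose} delete letters of both words.

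Our argument is qualitative and gives no modulus of continuity for $\nabla g$. It also leaves open the strict concavity of $q\mapsto g(1-q,1+q)$ near the origin, raised in \cite{AHM,HM}.

\section*{Appendix: proof of Lemma~\ref{repet}}

\begin{proof}
Fix two common letters, and let $q>0$ be the smaller of the two corresponding products $p^X_ap^Y_a$. We first show that a given word $z=z_1\cdots z_M$ is spelled by an optimal alignment in some rectangle $(0,v]$ with probability at most $e^{-qM}$. We may assume that all its letters are common, since otherwise this probability is zero.

Embed $z$ greedily in both sequences: $x_0=y_0=0$, and $x_l$ (resp.\ $y_l$) is the first position after $x_{l-1}$ (resp.\ $y_{l-1}$) carrying the letter $z_l$. Let $a_l\ne z_l$ be one of the two fixed letters. By the strong Markov property, the events
\[
\{X_{x_{l-1}+1}=Y_{y_{l-1}+1}=a_l\},\qquad 1\le l\le M,
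\]
are independent, and each has probability at least $q$. If $z$ is a common subsequence in $(0,v]$, then all the points $(x_l,y_l)$, $l\ge1$, lie in $(0,v]$. If one of the above events also occurs, a further match can be added to them, and $z$ is not a longest common subsequence. This gives the bound $(1-q)^M\le e^{-qM}$.

Next we count the repetitive words, for $c_0<1/2$. An alignment with at least $(1-c_0)M$ matches in $[1,M]^2$ is determined by its unused rows and columns. So there are at most $e^{2H(c_0)M}$ of them, where $H(t)=-t\log t-(1-t)\log(1-t)$. If it avoids the diagonal, such an alignment is an increasing partial injection of $\{1,\dots,M\}$ without fixed points, and hence without cycles. The graph which joins $x$ to $y$ for each match $(x,y)$ is then a union of at most $c_0M$ paths. The word is constant along each path. There are thus at most $e^{2H(c_0)M}m^{c_0M}$ repetitive words, and it suffices to choose $c_0$ with $2H(c_0)+c_0\log m+c_0\le q$.
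\end{proof}

\end{document}
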